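\documentclass{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Elastic rings under pressure]{Classification and stability of elastic rings under pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elastic ring, bending energy, area constraint, stability, self-contact}
\subjclass[2020]{Primary: 53A04, Secondary: 49Q10, 74G60}

\begin{abstract}
We minimize the bending energy among closed planar curves of given length whose enclosed area is either penalized by a pressure or prescribed.
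Among immersed curves of rotation number one there is exactly one stable configuration for each pressure.
Among Jordan curves and their limits we find the unique minimizer for every pressure and every area.
It is a circle, a two-lobed ring, two drops touching at a point, or two drops joined by a doubled segment.
Thus the shapes computed by Flaherty, Keller and Rubinow in 1972 are global minimizers, and we obtain the sharp lower bound for the bending energy of a Jordan curve in terms of its length and area.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a closed immersed curve in the plane, with signed curvature $k$ and arclength $s$.
Its bending energy, length and signed area are
\[
B[\gamma]:=\int_\gamma k^2\dd s,\qquad L[\gamma]:=\int_\gamma\dd s,\qquad A[\gamma]:=\frac12\int_\gamma\det(\gamma,\partial_s\gamma)\dd s .
\]
An inextensible elastic ring under a uniform external pressure $p>0$ is modelled by the energy
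\[
\E_p[\gamma]:=\tfrac12B[\gamma]+pA[\gamma],\qquad L[\gamma]=2\pi .
\]
The study of its equilibria goes back to L\'evy \cite{Levy}, and the variational formulation to Tadjbakhsh and Odeh \cite{TO}.
For each $n\ge2$, a branch of $n$-lobed equilibria leaves the circle at $p=n^2-1$.
Flaherty, Keller and Rubinow \cite{FKR} followed these branches numerically beyond self-contact.
For $n=2$ they found contact at a point from $p\simeq5.247$ on, and contact along a segment from $p\simeq10.34$ on.
Following a branch does not compare it with other curves, and so leaves the question
\begin{center}
Which curve has the least energy for a given pressure, or for a given area?
\end{center}
We answer it by means of (i) a classification of stable immersed curves, (ii) a classification of stable drops, and (iii) an energy comparison for curves with self-contact.

Let $\I$ be the set of closed immersed $W^{2,2}$-curves of length $2\pi$ and rotation number $1$.
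We call a critical point of $\E_p$ in $\I$ a \emph{ring}.
It is \emph{$n$-lobed} if its curvature has minimal period $2\pi/n$, and \emph{stable} if it is a local minimizer.
Uniqueness is always meant up to rigid motions and reparametrization.

\begin{theorem}[Stability of rings]\label{thm:immersed}
For each $p>0$ there is exactly one stable ring $\gamma_p$, and it minimizes $\E_p$ in $\I$.
It is the circle if $p\le3$, and the unique two-lobed ring if $p>3$.
There is $p_1>3$ such that $\gamma_p$ is a Jordan curve if $p<p_1$, touches itself at its center if $p=p_1$, and has winding number $-1$ about its center if $p>p_1$.
\end{theorem}

For $p>p_1$ the curve $\gamma_p$ has passed through itself.
To forbid this, let $\J\subset\I$ be the set of Jordan curves, and let $\overline\J$ consist of all curves in $\I$ that are $C^1$-limits of curves in $\J$.
In Definition~\ref{def:dumbbell} we construct a family of \emph{drops} $\delta_m$, $0\le m\le m_*$.
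These are symmetric loops with one cusp, at which the curvature is $-m$.
Our main result is the following.

\begin{theorem}[Minimizers with self-contact]\label{thm:jordan}
For each $p>0$ the energy $\E_p$ has a unique minimizer $\Gamma_p$ in $\overline\J$, and $\E_p[\Gamma_p]=\inf_\J\E_p$.
With $p_2:=(L[\delta_0]/\pi)^3$ we have $p_2>p_1$, and the following holds.
\begin{itemize}
\item[(i)] If $p\le p_1$, then $\Gamma_p=\gamma_p$.
\item[(ii)] If $p_1\le p\le p_2$, then $p^{1/3}\Gamma_p$ consists of two copies of $\delta_m$ joined at their cusps, where $m$ is determined by $L[\delta_m]=\pi p^{1/3}$.
\item[(iii)] If $p>p_2$, then $p^{1/3}\Gamma_p$ consists of two copies of $\delta_0$ whose cusps are joined by a doubled straight segment.
\end{itemize}
\end{theorem}

The numbers $p_1$ and $p_2$ are the two thresholds computed in \cite{FKR}. No numerical value enters our proofs.
As an application we solve the problem with prescribed area.

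\begin{theorem}[Prescribed length and area]\label{thm:area}
\leavevmode
\begin{itemize}
\item[(i)] For each $a\in(-\pi,\pi)$ there is a unique $p>3$ with $A[\gamma_p]=a$, and $\gamma_p$ is the unique minimizer of $B$ in $\I\cap\{A=a\}$.
\item[(ii)] For each $a\in(0,\pi)$ there is a unique $p>3$ with $A[\Gamma_p]=a$, and $\Gamma_p$ is the unique minimizer of $B$ in $\overline\J\cap\{A=a\}$.
Moreover, $B[\Gamma_p]$ is the infimum of $B$ over $\J\cap\{A=a\}$, and this infimum is attained if and only if $p<p_1$.
\end{itemize}
\end{theorem}

In particular, every positively oriented Jordan curve satisfies the sharp inequality
\[
B^2A\ \ge\ 8B[\delta_0]^2A[\delta_0]\qquad\text{whenever}\qquad L^2/A\ \ge\ 2L[\delta_0]^2/A[\delta_0].
\]

Our plan comes from the work of M\"uller and Yoshizawa \cite{MY} on pinned elasticae.
They arrange the critical points in one-parameter families, count them through the monotonicity of a single function, and exclude the higher modes by instability.
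Their key tool \cite[Lemma 3.1]{MY} passes from a constrained problem to a penalized one, along a family of global minimizers that sweeps out all values of the constraint.
We use this link in the opposite direction, and we use it twice.
The drops $\delta_m$ solve length-penalized problems and sweep out an interval of lengths, which gives Theorem~\ref{thm:jordan}.
The curves $\Gamma_p$ solve area-penalized problems and sweep out all areas, which gives Theorem~\ref{thm:area}.

We finish the introduction with a comparison to earlier results.
Explicit formulae for the equilibria are known, see \cite{ACCG,DVM,WT}.
Watanabe \cite{Wat} identified the minimizers whose area is close to that of the disc.
Watanabe and Takagi \cite{WT} proved uniqueness of the minimizer of $\E_p$ in a restricted range of pressures.
Matsumoto, Murai and Yotsutani \cite{MMY1,MMY2} studied the global structure of the smooth critical points with prescribed area and reached nonconvex minimizers.
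Our description of the smooth two-lobed branch and Theorem~\ref{thm:area}(i) overlap with their work, and we claim no priority there.
Bianchini, Henrot and Takahashi \cite{BHT} considered the problem among convex curves.
Without a length constraint, Bucur and Henrot \cite{BH} and Ferone, Kawohl and Nitsch \cite{FKN} showed that the circle minimizes $B^2A$ among Jordan curves.
The idea of cutting a self-touching curve into drops is taken from \cite{BH}, and $\delta_0$ is the optimal drop of that paper.
To our knowledge, neither the classification of stable rings for all pressures nor any identification of the fixed-length minimizers with self-contact was previously available.

\subsection*{Organization}
Section~\ref{sect:class} describes the rings, and Section~\ref{sect:stab} proves Theorem~\ref{thm:immersed}.
In Section~\ref{sect:drops} we classify stable drops.
Section~\ref{sect:comp} contains the proof of Theorem~\ref{thm:jordan}, and Section~\ref{sect:area} that of Theorem~\ref{thm:area}.
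Two computations are deferred to Appendix~\ref{sect:tech}.

\section{Classification}\label{sect:class}

We write $T=(\cos\theta,\sin\theta)$ for the unit tangent and $N$ for its counterclockwise rotation by $\pi/2$.
The \emph{turning} of an arc is $\int k\dd s$.
For $\sigma\in\R$ put $\Phi:=\frac12B+\sigma L+pA$.

\begin{lemma}[The Euler--Lagrange equation and the center]\label{lem:EL}
An arc that is critical for $\Phi$ under compactly supported perturbations is smooth and satisfies
\begin{equation}\label{eq:EL}
k''+\tfrac12k^3-\sigma k-p=0 .
\end{equation}
Every ring solves \eqref{eq:EL} for some $\sigma$.
For a solution of \eqref{eq:EL}, put $w:=k'/p$ and $h:=(\frac12k^2-\sigma)/p$.
Then $w'=1-kh$ and $h'=kw$.
After a translation, and for some constant $G$,
\begin{equation}\label{eq:center}
\gamma=wT-hN,\qquad p^2|\gamma|^2=G+2pk,\qquad k'^2=P(k):=G+2pk-(\tfrac12k^2-\sigma)^2 .
\end{equation}
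\end{lemma}

\begin{proof}
Smoothness follows from the usual bootstrap argument (cf.\ \cite[Lemma 2.1]{MY}), since the area is a term of lower order.
The first variations of $\frac12B$, $L$, $A$ in the direction $\phi N$ are the integrals of $\phi$ against $k''+\frac12k^3$, $-k$, $-1$, respectively.
This gives \eqref{eq:EL}; for a ring, $\sigma$ is the multiplier of the length constraint.
The equations for $w$ and $h$ follow, and they show that $\gamma-wT+hN$ is constant.
Finally, $P$ is obtained by integrating \eqref{eq:EL} once.
\end{proof}

These identities are classical, see e.g.\ \cite{ACCG}.
We call the origin in \eqref{eq:center} the \emph{center}, and the zeros of $k'$ the \emph{vertices}.
A nonconstant periodic solution oscillates between two consecutive simple zeros $k_-<k_+$ of $P$.
The curvature is even about each vertex, so the curve is symmetric about the normal line there, and this line passes through the center.
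Let $h_\pm$ be the values of $h$ at $k_\pm$.
Let $\ell$ be the length and $\alpha$ the turning of the arc between two consecutive vertices.

Dilating the curve by a factor $\rho$ replaces $(k,\sigma,p)$ by $(k/\rho,\sigma/\rho^2,p/\rho^3)$.
It does not change $\alpha$ or $\Pi:=p\ell^3$.
To compute these two numbers we normalize $k_\pm=c\pm1$ and write $k=c+x$.
As $P$ has no cubic term, there is $\Lambda\in\R$ with
\[
4P=(1-x^2)R(x),\qquad R(x):=(x+2c)^2+\Lambda-1 ,
\]
and $R>0$ on $[-1,1]$.
Comparing coefficients and substituting $x=\cos t$, we find
\begin{gather}
4p=c\Lambda,\qquad 4\sigma=2c^2+2-\Lambda,\qquad 4ph_\pm=\Lambda\pm4c,\label{eq:param}\\
\ell=\int_0^\pi\frac{2\dd t}{\sqrt{R(\cos t)}},\qquad
\alpha=\int_0^\pi\frac{2(c+\cos t)}{\sqrt{R(\cos t)}}\dd t .\label{eq:periods}
\end{gather}
Since $p>0$, the numbers $c$ and $\Lambda$ have the same sign.
If both are negative, then $R(1)=4c(c+1)+\Lambda>0$ forces $c<-1$, and so $k<0$.
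Hence every solution with $\alpha>0$ corresponds to a point of
\[
\Omega:=\{(c,\Lambda)\mid c>0,\ \Lambda>0,\ R>0\text{ on }[-1,1]\}.
\]
Conversely, each point of $\Omega$ gives a periodic solution.
We abbreviate $S:=4c^2+\Lambda$.
The next lemma is proved in Appendix~\ref{sect:tech}.

\begin{lemma}\label{lem:mono}
The following statements hold in $\Omega$.
\begin{itemize}
\item[(i)] If $S\le2$, then $\alpha<\pi/2$.
\item[(ii)] If $S\ge2$, then $\partial_c\alpha>0$ and $\partial_c\alpha\,\partial_\Lambda\Pi-\partial_\Lambda\alpha\,\partial_c\Pi<0$.
\item[(iii)] If $\sigma$ and $p$ are fixed in \eqref{eq:center}, then $\partial_G\alpha<0$ wherever $\alpha\ge\pi/2$.
\item[(iv)] The point $(c,4c)$ lies in $\Omega$ if and only if $c>1/4$.
The function $c\mapsto\alpha(c,4c)$ is strictly increasing and equals $\pi/2$ at some $c_*\in(1/4,1)$.
\end{itemize}
\end{lemma}

\begin{proposition}[Classification of rings]\label{prop:rings}
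A ring other than the circle is $n$-lobed for some $n\ge2$, and then $\alpha=\pi/n$.
The two-lobed rings form one family, parametrized by $\Lambda\in(0,\infty)$.
Their pressure is strictly decreasing in $\Lambda$ and tends to $3$ as $\Lambda\to\infty$.
\end{proposition}

\begin{proof}
Fix $\Lambda>0$ and consider those $c$ for which $(c,\Lambda)\in\Omega$ and $S\ge2$.

If $\Lambda>1$, they form a half-line at whose left end $S=2$ or $c=0$.
Near that end $\alpha<\pi/2$, by Lemma~\ref{lem:mono}(i) or because $\alpha\to0$ as $c\to0$.

If $\Lambda\le1$, they form the half-line $c>c_0:=\frac12(1+\sqrt{1-\Lambda})$.
As $c\downarrow c_0$ we have $R(-1)\to0$, while $c_0-1<0$. Hence $\alpha\to-\infty$.

In both cases $\alpha\to\pi$ as $c\to\infty$.
By Lemma~\ref{lem:mono}(i) and (ii), we conclude that $\alpha<\pi$ on $\Omega$, and that $\{\alpha=\pi/2\}$ is the graph of a smooth function $c=c(\Lambda)$ along which $\Pi$ strictly decreases.

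An $n$-lobed ring has $2n\alpha=2\pi$, so $n\ge2$.
Conversely, if $\alpha=\pi/2$, then \eqref{eq:center} gives $\gamma(s+2\ell)=-\gamma(s)$.
After dilation to length $2\pi$ we obtain a two-lobed ring with pressure $(2/\pi)^3\Pi$.

As $\Lambda\to\infty$, we have $R/S\to1$ uniformly.
Then \eqref{eq:periods} yields $\ell\sqrt S\to2\pi$ and $c(\Lambda)/\sqrt S\to1/4$.
Thus $\Lambda/S\to3/4$ and $\Pi=\frac14c\Lambda\ell^3\to3(\pi/2)^3$.
\end{proof}

\subsection{The shape of solutions}
We dilate so that $p=1$.
Place a vertex with $k=k_+$ and $h_+>0$ on the positive horizontal axis, so that $\theta=\pi/2$ there.
By \eqref{eq:center}, the polar angle $\varphi$ of $\gamma$ satisfies
\begin{equation}\label{eq:polar}
\varphi=\theta-\arg(w+ih),\qquad \varphi'=h/|\gamma|^2 .
\end{equation}
Suppose that $\sigma=m^2/2$ with $m\ge0$, and that $k_-\le-m$ and $k_+>m$.
Then $h=\frac12(k^2-m^2)$, and we set
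\[
\alpha_1:=\int_m^{k_+}\frac{k\dd k}{\sqrt{P}},\qquad
\alpha_2:=\int_{-m}^{k_+}\frac{k\dd k}{\sqrt{P}},\qquad
\beta:=\int_{k_-}^{-m}\frac{|k|\dd k}{\sqrt{P}},
\]
so that $\alpha=\alpha_2-\beta$.

\begin{lemma}\label{lem:angles}
In this situation the following hold.
\begin{itemize}
\item[(i)] $\pi/2<\alpha_1<\pi$ and $\alpha_2\le\alpha_1$.
\item[(ii)] $0\le\beta<\pi/2$.
For fixed $m$, the number $\beta$ is strictly increasing in $|k_-|$.
It tends to $\pi/2$ as $|k_-|\to\infty$, uniformly for bounded $m$.
\item[(iii)] Let $\alpha_2\ge\pi/2$.
While $k$ decreases from $k_+$ to $-m$, the radius $|\gamma|$ strictly decreases, and $0<\varphi<\pi/2$ except at the endpoints.
If $k_-<-m$, then $\varphi$ strictly increases on the subsequent arc where $k<-m$.
It equals $\alpha$ at the vertex of this arc and $\pi/2+\alpha-\beta$ at its end.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $k\ge m$ we have
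\[
P=(h_+-h)\Big(h_++h-\frac4{k_++k}\Big).
\]
The second factor is nonnegative at $k=m$, so for $k>m$ it lies strictly between $h$ and $h_++h$.
Since $k\dd k=\mathrm{d}h$,
\[
\frac\pi2=\int_0^{h_+}\frac{\mathrm{d}h}{\sqrt{h_+^2-h^2}}<\alpha_1<\int_0^{h_+}\frac{\mathrm{d}h}{\sqrt{(h_+-h)h}}=\pi .
\]
Moreover, $P(-k)<P(k)$ for $k>0$ gives $\alpha_2\le\alpha_1$.

(ii) If $k_-<-m$, the same factorization at $k_-$ and the substitution $h=h_-y$ give
\[
\beta=\int_0^1\frac{\mathrm{d}y}{\sqrt{(1-y)(1+y+\varepsilon(y))}},\qquad
\varepsilon(y)=\frac{4}{h_-\big(|k_-|+\sqrt{m^2+2h_-y}\,\big)} .
\]
Here $\varepsilon$ strictly decreases to $0$ as $|k_-|$ grows, which proves (ii).

(iii) The radius is monotone by \eqref{eq:center}.
While $k$ decreases we have $w<0$, so $\arg(w+ih)=\pi$ at $k=\pm m$ (in the limit, if $k_-=-m$).
By \eqref{eq:polar}, $\varphi$ first increases from $0$ to $\alpha_1-\pi/2<\pi/2$ and then decreases to $\alpha_2-\pi/2\ge0$.
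On the subsequent arc $h>0$, and $\arg(w+ih)$ equals $\pi/2$ at the vertex and $0$ at the end.
\end{proof}

\begin{proposition}[Shape of two-lobed rings]\label{prop:shape}
Let $p_1$ be the pressure of the two-lobed ring with $(c,\Lambda)=(c_*,4c_*)$.
A two-lobed ring is a Jordan curve if $p<p_1$, touches itself at its center if $p=p_1$, and has winding number $-1$ about its center if $p>p_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mono}(iv), the function $\Lambda-4c(\Lambda)$ vanishes only at $4c_*$.
The proof of Proposition~\ref{prop:rings} shows that it is negative for $\Lambda\le1$ and positive for large $\Lambda$.
So by \eqref{eq:param}, $h_-$ has the sign of $p_1-p$.
Consider the quarter of the ring on which $k$ decreases from $k_+$ to $k_-$.

Let $h_->0$.
Either $h>0$ throughout, or $\sigma\ge0$ and $k_-<-m$.
In the latter case $k_+>|k_-|$ because $c>0$, and $\alpha_2=\pi/2+\beta$.
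By \eqref{eq:polar} or by Lemma~\ref{lem:angles}(iii), the quarter is an embedded arc that joins the two axes through the open first quadrant.
Together with its reflections it forms a Jordan curve.

If $h_-=0$, then $k_-=-m$ because $c_*<1$.
The same argument applies, except that the quarter ends at the center.

If $h_-<0$, then $\arg(w+ih)$ passes from $\pi/2$ to $3\pi/2$.
Hence $\varphi$ changes by $\alpha-\pi=-\pi/2$ on each quarter.
\end{proof}

\section{Stability}\label{sect:stab}

Let $\gamma$ solve \eqref{eq:EL}.
For compactly supported or periodic $\phi\in W^{2,2}$, the second variation of $\Phi$ in the direction $\phi N$ has the form
\[
Q(\phi)=\int\big(\phi''^2+a_1\phi'^2+a_0\phi^2\big)\dd s
\]
with smooth coefficients.
The associated operator $\mathcal L\phi=\phi''''-(a_1\phi')'+a_0\phi$ is the linearization of the left-hand side of \eqref{eq:EL}.
It therefore annihilates the normal components of infinitesimal rigid motions, namely $\cos\theta$, $\sin\theta$ and $w$.
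We glue such functions at vertices.
This may be seen as an infinitesimal counterpart of the cut-and-paste arguments in \cite{MiY}.

\begin{lemma}[Five vertices are unstable]\label{lem:five}
Suppose that $k$ is nonconstant and periodic with $0<\alpha<\pi/2$.
Let $s_{-2}<\dots<s_2$ be consecutive vertices.
Then there is $\phi\in C^2$, supported in $[s_{-2},s_2]$, with $\int k\phi\dd s=0$ and $Q(\phi)<0$.
\end{lemma}

\begin{proof}
We may assume that $s_0=0$ and $\theta(0)=0$.
Then $\theta$ and $w$ are odd, and $\theta(s_j)=j\alpha$.
Since $w'(s_j)\ne0$, we can define
\[
\psi_j:=\sin(\theta-j\alpha)-\frac{k(s_j)}{w'(s_j)}\,w\ \in\ \ker\mathcal L .
\]
This function is odd about $s_j$ and satisfies $\psi_j'(s_j)=0$, so it vanishes there together with two derivatives.
At a vertex, Lemma~\ref{lem:EL} gives $k''=pw'$ and $w'''=-(ph+k^2)w'$.
Therefore
\[
\psi_j'''(s_j)=pw'-k^3+k(ph+k^2)=p(w'+kh)=p .
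\]
Let $(b_{-2},\dots,b_2):=(-1,\,2\cos\alpha,\,0,\,-2\cos\alpha,\,1)$.
Because $b_{-j}=-b_j$ and $b_1\sin\alpha+b_2\sin2\alpha=0$, we have $\sum_jb_j\psi_j\equiv0$.
Hence
\[
\phi(s):=\sum_{j:\,s_j\le s}b_j\psi_j(s)
\]
is of class $C^2$ and is supported in $[s_{-2},s_2]$.
It is odd, since $\psi_{-j}(-s)=-\psi_j(s)$, and so $\int k\phi\dd s=0$.
We integrate by parts between the vertices. Only the jumps $pb_j$ of $\phi'''$ contribute, and we get
\begin{align*}
Q(\phi)&=p\sum_jb_j\phi(s_j)=p\sum_{i<j}b_ib_j\sin\big((j-i)\alpha\big)\\
&=p\big(4\cos\alpha(\sin3\alpha-\sin\alpha)-\sin4\alpha-4\cos^2\alpha\sin2\alpha\big)=-2p\sin2\alpha<0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:immersed}]
Since $|A|\le\pi$ on $\I$, the direct method gives a minimizer of $\E_p$, and it is a stable ring.
Every stable ring satisfies $Q(\phi)\ge0$ whenever $\int k\phi\dd s=0$.
By Lemma~\ref{lem:five}, it is not $n$-lobed with $n\ge3$.
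For the circle we have $\sigma=\frac12-p$ and $\mathcal L=(\partial_s^2+1+p)(\partial_s^2+1)$.
Thus $Q(\cos2s)=3\pi(3-p)$, and the circle is unstable for $p>3$.
By Proposition~\ref{prop:rings}, there is no two-lobed ring for $p\le3$ and at most one for $p>3$.
So for each $p$ there is exactly one stable ring.
Proposition~\ref{prop:shape} gives the remaining assertions.
\end{proof}

\section{Drops}\label{sect:drops}

Throughout this section $p=1$ and $\sigma=m^2/2$, and we write $\Phi_m$ for $\Phi$.
For $c\in[c_*,1]$, the solution associated with $(c,4c)\in\Omega$, dilated to $p=1$, has
\[
m=(1-c)c^{-2/3},\qquad k_-=-m,\qquad k_+=\kappa_0:=(1+c)c^{-2/3},\qquad G=2m .
\]
As $c$ decreases from $1$ to $c_*$, the number $m$ increases from $0$ to $m_*:=(1-c_*)c_*^{-2/3}$.
From now on let $m\in[0,m_*]$.
By Lemma~\ref{lem:mono}(iv),
\begin{equation}\label{eq:start}
\alpha\ge\pi/2\quad\text{for }G=2m,\quad\text{with equality if and only if }m=m_* .
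\end{equation}

Increasing $G$ adds a constant to $P$.
We have $P'>0$ on $(-\infty,-m]$, and $P'<0$ on $[\kappa_0,\infty)$ because $P$ is concave on $[m,\infty)$.
So for each $G\ge2m$ the solution through $k=-m$ is periodic, with $k_-\le-m$ and $k_+\ge\kappa_0$.
Both $|k_-|$ and $k_+$ increase strictly with $G$, and Lemma~\ref{lem:angles} applies.
The following estimate is proved in Appendix~\ref{sect:tech}.

\begin{lemma}\label{lem:alpha2}
If $G>2m$, then $\alpha_2>\pi/2$, and consequently $\alpha>0$.
\end{lemma}

\begin{lemma}\label{lem:G}
There is exactly one $G=G(m)\ge2m$ with $\alpha-\beta=\pi/2$.
It depends continuously on $m$, and $G(m)=2m$ if and only if $m=m_*$.
\end{lemma}

\begin{proof}
By \eqref{eq:start} and Lemma~\ref{lem:mono}(iii), the set of $G\ge2m$ with $\alpha\ge\pi/2$ is an interval with left endpoint $2m$.
On this interval $\alpha-\beta$ is strictly decreasing, by Lemma~\ref{lem:angles}(ii).
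Outside it, $\alpha-\beta<\pi/2$.
At $G=2m$ we have $\alpha-\beta=\alpha\ge\pi/2$.
For large $G$, uniformly in $m$, Lemma~\ref{lem:angles} gives $\alpha-\beta=\alpha_2-2\beta<\pi-2\beta<\pi/2$.
So $G(m)$ exists, is unique and is bounded.
As $\alpha-\beta$ is continuous in $(m,G)$, the function $G(m)$ is continuous.
The last claim follows from \eqref{eq:start}.
\end{proof}

For $G=G(m)$, consider the arc on which $k$ decreases from $k_+$ to $k_-$ and then increases to $-m$.
The second stage is absent if $m=m_*$.
Put $\xi:=\sqrt{G(m)-2m}$.
We have $\alpha_2=\pi/2+2\beta$, so Lemma~\ref{lem:angles}(iii) describes this arc.
Where $k>-m$, it has $|\gamma|>\xi$ strictly decreasing and lies in the first quadrant.
Where $k<-m$, it has $|\gamma|<\xi$ and $\varphi$ strictly increasing to $\pi$.
Thus the arc is embedded and ends at $(-\xi,0)$ with tangent $(-1,0)$.
Apart from its endpoints, it lies above the horizontal axis and to the right of the vertical line through $(-\xi,0)$.

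\begin{definition}[Drop and dumbbell]\label{def:dumbbell}
The \emph{drop} $\delta_m$ is the loop formed by this arc and its reflection in the horizontal axis.
For $b\ge0$, translate the arc so that it ends at $(b,0)$, continue it by a segment to the origin, and reflect in both axes.
The resulting closed $W^{2,2}$-curve is the \emph{dumbbell} $\Delta_{m,b}$.
\end{definition}

The dumbbell has length $2L[\delta_m]+4b$, and $\delta_m$ depends continuously on $m$.
The curve $\Delta_{m_*,0}$ is the dilation $p_1^{1/3}\gamma_{p_1}$, so $L[\delta_{m_*}]=\pi p_1^{1/3}$.

\begin{proposition}[Classification of stable drops]\label{prop:drops}
Let $\gamma:[0,l]\to\R^2$ be a unit-speed solution of \eqref{eq:EL} with $\gamma(0)=\gamma(l)$, turning $\pi$, and $k(0)+k(l)\le0$.
If $Q(\phi)\ge0$ for all $\phi$ compactly supported in $(0,l)$, then $\gamma$ is congruent to $\delta_m$.
\end{proposition}

\begin{proof}
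By \eqref{eq:center} we have $k(0)=k(l)$, and hence $h(0)=h(l)$.
Since $T(l)=-T(0)$, the same formula gives $w(l)=-w(0)$ and $h(l)=-h(0)$.
Therefore $h(0)=0$, that is,
\[
k(0)=k(l)=-m,\qquad k'(l)=-k'(0),\qquad G=2m+k'(0)^2\ge2m .
\]
We distinguish three cases.

If $k'(0)=0$, the arc consists of $j\ge1$ full periods, and $\pi=2j\alpha$.
By \eqref{eq:start} we get $j=1$ and $m=m_*$. So $\gamma$ is congruent to $\delta_{m_*}$.

If $k'(0)>0$, the turning equals $2\alpha_2+2j\alpha$ for some $j\ge0$.
This exceeds $\pi$ by Lemma~\ref{lem:alpha2}, so the case does not occur.

If $k'(0)<0$, then $\pi=2j\alpha-2\beta$ for some $j\ge1$, and $(0,l)$ contains $2j+1$ vertices.
If $j\ge2$, then $0<\alpha\le(\pi+2\beta)/4<\pi/2$, and Lemma~\ref{lem:five} contradicts $Q\ge0$.
Hence $j=1$ and $G=G(m)$.
\end{proof}

\section{Energy comparison}\label{sect:comp}

A limit of Jordan curves may touch itself across its interior or across its exterior.
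We remove the second kind of obstacle by enlarging the class to boundaries of immersed discs, a notion due to Alexandrov \cite{Alex}.

\subsection{Limits of immersed discs}
An \emph{immersed disc} is a compact oriented $C^1$-surface $D$, homeomorphic to a closed disc, together with an orientation-preserving $C^1$-immersion $F:D\to\R^2$.
We give $D$ the induced flat metric.
A curve $\gamma:\T=\R/\mathbf Z\to\R^2$ \emph{bounds} $D$ if $\gamma=F\circ\iota$ for a positively oriented parametrization $\iota$ of $\partial D$.
In that case $\gamma$ has rotation number $1$, its winding numbers are nonnegative, and $A[\gamma]$ is the area of $D$.
Let $d_D(s,t)$ be the intrinsic distance between $\iota(s)$ and $\iota(t)$.
This metric on $\T$ satisfies
\begin{equation}\label{eq:d}
|\gamma(s)-\gamma(t)|\le d_D(s,t)\le\|\gamma'\|_\infty|s-t| .
\end{equation}

\begin{definition}\label{def:W}
Let $\W$ be the set of pairs $(\gamma,d)$ with the following property.
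The curve $\gamma$ is closed, immersed and of class $W^{2,2}$, of any length, and there are $C^1$-curves $\gamma_j$ bounding immersed discs $D_j$ such that $\gamma_j\to\gamma$ in $C^1$ and $d_{D_j}\to d$ uniformly.
A \emph{pinch} is a pair $\{s,t\}$ with $s\ne t$ and $d(s,t)=0$.
Either arc of $\T$ between $s$ and $t$ is then called a \emph{pinched arc}.
\end{definition}

The class $\W$ is invariant under dilations and orientation-preserving reparametrizations.
By \eqref{eq:d} and the Arzel\`a--Ascoli theorem, every curve in $\overline\J$ belongs to $\W$ for some $d$.
By \eqref{eq:d} and local injectivity of $\gamma$, the pinches form a compact set.

\begin{lemma}[Structure of pinches]\label{lem:pinch}
Let $(\gamma,d)\in\W$.
\begin{itemize}
\item[(i)] Each point of $\T$ belongs to at most one pinch.
At a pinch $\{s,t\}$ we have $\gamma(s)=\gamma(t)$ and $T(s)=-T(t)$.
In suitable positively oriented coordinates, the two strands are graphs $f^-\le f^+$, and the lower one is traversed from left to right.
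\item[(ii)] Every pinched arc has turning $\pi$, and two different pinches do not interlace.
If $I_1,I_2$ are pinched arcs with disjoint interiors, then $A[\gamma|_{I_1}]+A[\gamma|_{I_2}]\le A[\gamma]$.
\item[(iii)] Let $J$ be $\T$ or a compact arc, and suppose that $J$ contains no point of a pinch.
If $\eta\in W^{2,2}$ is supported in $J$ and is small enough in $C^1$, then $(\gamma+\eta,\tilde d)\in\W$ for some $\tilde d$, and every pinch of $d$ is a pinch of $\tilde d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma_j,D_j,F_j,\iota_j$ be as in Definition~\ref{def:W}, with $j$ large.

(i) Finitely many strands of $\gamma$ pass through $\gamma(s)$.
Take this point as the origin, and choose the vertical direction transversal to all these strands.
Let $Z$ be a small and sufficiently narrow closed rectangle centered at the origin.
Then $\gamma$ and $\gamma_j$ meet $Z$ in finitely many graphs, which cross from one vertical side to the other and avoid the horizontal sides.

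The preimage under $F_j$ of a vertical slice of $Z$ is a finite union of nondegenerate intervals, each mapped injectively.
Their endpoints lie on $\partial D_j$ or over the horizontal sides, and by transversality they move continuously with the slice.
So each component of $F_j^{-1}(Z)$ is mapped bijectively onto the region between two graphs $f_j^-<f_j^+$.
Each of these graphs is a strand of $\gamma_j$ or a horizontal side.

If $\{s,t\}$ is a pinch, then $\iota_j(s)$ and $\iota_j(t)$ are joined by a short path and thus lie in one component.
They lie on different strands, and these must be $f_j^-$ and $f_j^+$.
Hence $t$ is determined by $s$.
In the limit $f^-\le f^+$, with equality at the origin, so the strands are tangent.
Their directions are as stated because $D_j$ lies to the left of its boundary.

(ii) The central vertical slice of the above component is a cross-cut of $D_j$.
Its length tends to $0$ and its endpoints tend to $s$ and $t$.
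It divides $D_j$ into two discs, each with two corners whose angles add up to $\pi+o(1)$.
By the Gauss--Bonnet formula, both pinched arcs have turning $\pi$.
By (i), two different pinches have positive $d$-distance, so their cross-cuts are disjoint.
Hence the pinches do not interlace.
The discs cut off along $I_1$ and $I_2$ have disjoint interiors, and their areas converge to $A[\gamma|_{I_1}]$ and $A[\gamma|_{I_2}]$.

(iii) If $J\ne\T$, enlarge it slightly so that $\eta$ is supported in its interior.
Fix a smooth unit field $\nu$ with $\langle\nu,N\rangle>0$, and put $X_j(s,y):=\gamma_j(s)+y\nu(s)$.
There are $\varepsilon,r>0$, independent of $j$, with the following properties.
\begin{itemize}
\item $X_j$ is an orientation-preserving embedding of each set $[s-\varepsilon,s+\varepsilon]\times[-r,r]$.
\item Every point of a pinch is at distance more than $\varepsilon$ from $J$.
\item $d_{D_j}(s,t)>3r$ whenever $s\in J$ and $|t-s|\ge\varepsilon$.
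\end{itemize}
For $s\in J$, lift the segment $y\mapsto X_j(s,y)$, $0\le y\le r$, to $D_j$, starting at $\iota_j(s)$.
Suppose that it returned to the boundary at $\iota_j(t)$, or met the lift starting at $\iota_j(t)$ for some $t\in J\setminus\{s\}$.
Then $d_{D_j}(s,t)\le2r$ and so $|t-s|<\varepsilon$, contrary to the first property.
Thus $D_j$ contains a collar $J\times[0,r]$ on which $F_j=X_j$.

If $\eta$ is small in $C^1$, independently of $j$, then over $J$ the curve $\gamma_j+\eta$ is a reparametrization of $s\mapsto X_j(s,y_j(s))$.
Here $y_j$ is of class $C^1$, is supported in the interior of $J$, and satisfies $|y_j|<r$.
Replacing the collar by $\{y_j(s)\le y\le r\}$ gives an immersed disc bounded by $\gamma_j+\eta$.
For each pinch, the cross-cuts from (ii) avoid the collar and so survive.
Passing to a subsequence, we obtain $\tilde d$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
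Let $(\gamma_i,d_i)\in\W$ have constant speed and bounded $B$ and $L$.
After translations, a subsequence converges to some $(\gamma,d)\in\W$, the curves weakly in $W^{2,2}$ and strongly in $C^1$, and the $d_i$ uniformly.
If each $d_i$ has a pinch, then so has $d$.
\end{lemma}

\begin{proof}
The lengths are bounded away from $0$ because $BL\ge4\pi^2$.
Convergence follows from the $W^{2,2}$-bound and \eqref{eq:d}, and a diagonal argument shows that the limit lies in $\W$.
A pinched arc has turning $\pi$, so its length is at least $\pi^2/B$.
Hence the two points of a pinch do not merge in the limit.
\end{proof}

For $\varepsilon>0$ and a dumbbell, move the upper half up by $\varepsilon$ and the lower half down by $\varepsilon$, and close the two gaps by vertical segments.
We call the result the \emph{$\varepsilon$-opening}.
It is a Jordan curve of class $W^{2,2}$ with the same bending energy.
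It converges to the dumbbell in $C^1$ as $\varepsilon\to0$, and its neck has width $2\varepsilon$.
So every dumbbell belongs to $\W$ with a pinch.
The same operation applies to $\gamma_p$ for $3<p\le p_1$.

\subsection{Pinched curves}
We again take $p=1$.

\begin{proposition}\label{prop:pinched}
Let $m\in[0,m_*]$, and let $(\gamma,d)\in\W$ have a pinch.
Then
\begin{equation}\label{eq:pinched}
\Phi_m[\gamma]\ge2\Phi_m[\delta_m].
\end{equation}
Equality holds if and only if $\gamma$ is congruent to $\Delta_{m,b}$, where $b=0$ if $m>0$, and $b\ge0$ is arbitrary if $m=0$.
\end{proposition}

\begin{proof}
These dumbbells give equality.
We first show that they are the only possible minimizers of $\Phi_m$ among pinched elements of $\W$.

Let $(\gamma,d)$ be such a minimizer, and fix a pinch.
In each of its two arcs choose a shortest pinched arc, and call these $I_1$ and $I_2$.
By Lemma~\ref{lem:pinch}(i) and (ii), the interior of $I_i$ contains no point of a pinch.
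By Lemma~\ref{lem:pinch}(iii), all small perturbations compactly supported in that interior are admissible.
So $\gamma|_{I_i}$ solves \eqref{eq:EL}, is smooth up to its endpoints, and has $Q\ge0$.
It is a loop with turning $\pi$.
The inequality $f^-\le f^+$ shows that its two end curvatures have nonpositive sum.
By Proposition~\ref{prop:drops}, it is congruent to $\delta_m$.
Lemma~\ref{lem:pinch}(ii) now gives
\[
2\Phi_m[\delta_m]\ \ge\ \Phi_m[\gamma]\ \ge\ 2\Phi_m[\delta_m]+\frac12\int_{\T\setminus(I_1\cup I_2)}(k^2+m^2)\dd s .
\]
If $m>0$, the two drops thus make up all of $\gamma$.
If $m=0$, they are connected by two straight pieces.
These have equal length, since both join the two cusps.
In either case $\gamma$ is one of the stated dumbbells.

For $m>0$ a minimizer exists by Lemma~\ref{lem:compact}, because $A\ge0$ on $\W$.
This proves \eqref{eq:pinched} for $m>0$, and letting $m\to0$ proves it for $m=0$.
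A curve attaining equality is a minimizer, so the first part applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
For $m\ne m'$, apply Proposition~\ref{prop:pinched} to $\Delta_{m',0}$, exchange the roles of $m$ and $m'$, and add the two strict inequalities.
This gives $(m^2-m'^2)(L[\delta_m]-L[\delta_{m'}])<0$.
Hence $p_1<p_2$, and $m\mapsto L[\delta_m]$ is a continuous bijection from $[0,m_*]$ onto $[\pi p_1^{1/3},\pi p_2^{1/3}]$.
So (i)--(iii) define a curve $\Gamma_p$ for every $p>0$.
The openings, rescaled to length $2\pi$, show that $\Gamma_p\in\overline\J$ and $\inf_\J\E_p\le\E_p[\Gamma_p]$.
It remains to prove that $\Gamma_p$ is the unique minimizer among the curves of length $2\pi$ in $\W$.

For $p\le p_1$ this follows from Theorem~\ref{thm:immersed}.
Let $p>p_1$.
By Lemma~\ref{lem:compact}, there is a minimizer $(\gamma,d)$.
If it had no pinch, then Lemma~\ref{lem:pinch}(iii) with $J=\T$ would make $\gamma$ a stable ring.
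By Theorem~\ref{thm:immersed}, $\gamma$ would then have a negative winding number, which is impossible in $\W$.
So $(\gamma,d)$ has a pinch.

Write $p^{1/3}\Gamma_p=\Delta_{m,b}$.
For curves of length $2\pi$ we have
\[
\Phi_m[p^{1/3}\gamma]=p^{-1/3}\E_p[\gamma]+\pi m^2p^{1/3}.
\]
Proposition~\ref{prop:pinched} therefore yields $\E_p[\gamma]\ge\E_p[\Gamma_p]$.
Equality holds by minimality, so $p^{1/3}\gamma$ is a dumbbell with parameter $m$.
Its length determines $b$, and hence $\gamma$ is congruent to $\Gamma_p$.
\end{proof}

\section{Prescribed area}\label{sect:area}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $\zeta_p$ stand for $\gamma_p$ in case (i) and for $\Gamma_p$ in case (ii), and put $a(p):=A[\zeta_p]$ for $p\ge3$.
Being the unique minimizer of $\E_p$, the curve $\zeta_p$ is the unique minimizer of $B$ in its class at area $a(p)$.

By uniqueness and compactness, $\zeta_p$ is $C^1$-continuous in $p$ modulo the invariances.
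The minimal value of $\E_p$ is continuous too, and hence so are $a(p)$ and $B[\zeta_p]$.
For $p>3$ the curve $\zeta_p$ contains an arc of nonconstant curvature solving \eqref{eq:EL}, and this determines $p$.
So the $\zeta_p$ are pairwise incongruent.
Adding the inequalities $\E_p[\zeta_p]<\E_p[\zeta_q]$ and $\E_q[\zeta_q]<\E_q[\zeta_p]$, we see that $a$ is strictly decreasing.

We have $a(3)=\pi$.
As $p\to\infty$, minimality implies that $a(p)$ tends to the infimum of $A$ over the class.
In case (ii) this infimum is $0$.
In case (i) it is $-\pi$, by the isoperimetric inequality and the example of a clockwise circle with two small counterclockwise loops.
This proves all claims except the last sentence of (ii).

For that, fix $p'<p<p''$ close to $p$.
The area of the rescaled $\varepsilon$-opening of $\Gamma_q$ is continuous in $q\in[p',p'']$, and tends to $a(q)$ as $\varepsilon\to0$.
So for small $\varepsilon$ it equals $a(p)$ for some $q$.
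The bending energy of this Jordan curve is $(1+2\varepsilon/\pi)B[\Gamma_q]$, which is as close to $B[\Gamma_p]$ as we wish.
By uniqueness, the infimum is attained exactly when $\Gamma_p\in\J$, that is, when $p<p_1$.
\end{proof}

\appendix
\section{Technical proofs}\label{sect:tech}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Write $x=\cos t$ and
\[
K_j:=\int_0^\pi x^jR^{-3/2}\dd t,\qquad u:=\frac{K_0+K_2}{SK_0}.
\]
Then $1<Su<2$.
Integrating the identity
\[
\frac{\mathrm d}{\mathrm dt}\frac{\sin t}{\sqrt R}=\frac{2cx^2+Sx+2c}{R^{3/2}}
\]
over $[0,\pi]$ gives $K_1=-2cuK_0$.
Differentiating \eqref{eq:periods} and eliminating $K_1$ and $K_2$, we obtain
\begin{equation}\label{eq:der}
\begin{aligned}
\partial_c\alpha&=2\Lambda K_0(1-u), &\qquad \partial_\Lambda\alpha&=cK_0(2u-1),\\
\partial_c\ell&=-8cK_0(1-u), & \partial_\Lambda\ell&=-K_0 .
\end{aligned}
\end{equation}
Likewise, $\ell=2\int_0^\pi R\cdot R^{-3/2}\dd t=2K_0E$, where $E:=S-2+(\Lambda-4c^2)u$. In particular $E>0$.

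(i) If $S\le2$, then $c<1/2$ because $R(-1)=S-4c>0$.
Also $u>1/2$, so $\partial_\Lambda\alpha>0$.
Increasing $\Lambda$, we may thus assume that $S=2$, that is, $R=1+4cx+x^2$.
For $0<x<1$ put
\[
Y:=\sqrt{R(x)R(-x)}\in[1-x^2,1+x^2],\qquad \Sigma:=\sqrt{R(x)}+\sqrt{R(-x)} .
\]
Then $\Sigma^2=2(1+x^2+Y)\ge4$.
Treating the cases $3x^2\le1$ and $3x^2>1$ separately, we find $(1-3x^2)/Y\le1-2x^2$.
Hence
\[
\frac{c+x}{\sqrt{R(x)}}+\frac{c-x}{\sqrt{R(-x)}}
=\frac{c(\Sigma^2-8x^2)}{\Sigma Y}
=\frac{2c}{\Sigma}\Big(1+\frac{1-3x^2}{Y}\Big)\le2c(1-x^2).
\]
It follows that $\alpha\le4c\int_0^{\pi/2}\sin^2t\dd t=\pi c<\pi/2$.

(ii) If $S\ge2$, then $u<1$, and so $\partial_c\alpha>0$.
From $\Pi=\frac14c\Lambda\ell^3$ and \eqref{eq:der} we compute
\begin{align*}
\frac{E}{K_0\Pi}\big(\partial_c\alpha\,\partial_\Lambda\Pi-\partial_\Lambda\alpha\,\partial_c\Pi\big)
&=(3-4u)E-3\Lambda(1-u)-12c^2(1-u)(1-2u)\\
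&=-6+(2S+8)u-4Su^2+8c^2u^2 .
\end{align*}
The Cauchy--Schwarz inequality $K_1^2<K_0K_2$ reads $4c^2u^2<Su-1$.
So the last expression is less than $-4(2-Su)(1-u)$, which is negative.

(iii) The amplitude $\rho=(k_+-k_-)/2$ has positive derivative with respect to $G$.
By \eqref{eq:param}, the normalized parameters satisfy $c\Lambda=4p\rho^{-3}$ and $2c^2+2-\Lambda=4\sigma\rho^{-2}$.
Denoting by a dot the derivative with respect to $\log\rho$, we get
\[
\dot c=-\frac{c(S+4)}{S},\qquad \dot\Lambda=\frac{\Lambda(4-2S)}{S},\qquad
\dot\alpha=\frac{c\Lambda K_0}{S}\,(-12+16u-2Su).
\]
If $\alpha\ge\pi/2$, then $S>2$ by (i).
Hence $16u-2Su\le6Su<12$ and $\dot\alpha<0$.

(iv) For $\Lambda=4c$ we have $R=(x+2c)^2+4c-1$, which is positive on $[-1,1]$ exactly when $c>1/4$.
By \eqref{eq:der}, the derivative of $\alpha(c,4c)$ is $4cK_0>0$.
As $c\downarrow1/4$, the polynomial $R$ acquires a double zero at $x=-1/2$, where $c+x<0$. So $\alpha\to-\infty$.
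For $c=1$ we have $4P=k(8-k^3)$, and
\[
\alpha=\int_0^2\frac{2\sqrt k\dd k}{\sqrt{8-k^3}}=\frac{2\pi}3>\frac\pi2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alpha2}]
Since $\alpha=\alpha_2-\beta$ and $\beta<\pi/2$, it suffices to prove $\alpha_2>\pi/2$.
If $m=0$, then $\alpha_2=\alpha_1>\pi/2$.
Let $m>0$ and write $\kappa:=k_+$.
Since $\kappa\ge\kappa_0$,
\begin{equation}\label{eq:ratio}
\frac m\kappa\le\frac{1-c_*}{1+c_*}<\frac35 .
\end{equation}
We have $4P=(\kappa-k)(C(k)-8)$, where $C(k):=(\kappa+k)(\kappa^2+k^2-2m^2)$.
The number $q_1:=C(-m)$ exceeds $8$, because $P(-m)=G-2m>0$.
We now vary the pressure while keeping $m$ and $\kappa$ fixed, and define
\[
I(q):=\int_{-m}^\kappa\frac{2k\dd k}{\sqrt{(\kappa-k)(C(k)-q)}},\qquad 0\le q\le q_1 .
\]

The quartic $(\kappa-k)(C(k)-q_1)$ belongs to the pressure $q_1/8$.
It vanishes at $\kappa$, and at $-m$, where $h=0$.
After normalization it therefore corresponds to $(c,4c)$ with $c=(\kappa-m)/(\kappa+m)$, and $c\ge c_*$ by \eqref{eq:ratio}.
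Lemma~\ref{lem:mono}(iv) shows that $C>q_1$ on $(-m,\kappa]$, so that $I$ is well defined, and that $I(q_1)\ge\pi/2$.
Furthermore, $I(8)=\alpha_2$ and $I(0)=\int_0^{h_+}(h_+^2-h^2)^{-1/2}\dd h=\pi/2$.

For $z>q>0$ let $H_q(z):=(z-q)^{-1/2}-z^{-1/2}$.
With $v:=\sqrt{1-q/z}$ we have
\[
\partial_z\log H_q(z)=-\frac{1+v^{-1}+v^{-2}}{2z},
\]
which is strictly decreasing in $q$.
So $H_8/H_{q_1}$ is strictly increasing on $(q_1,\infty)$.
Let $\lambda>0$ be its value at $C(0)$.
By \eqref{eq:ratio}, the difference
\[
C(k)-C(0)=k\big(k^2+\kappa k+\kappa^2-2m^2\big)
\]
has the sign of $k$, since the bracket is at least $\frac34\kappa^2-2m^2>0$.
Hence $H_8(C(k))-\lambda H_{q_1}(C(k))$ has the sign of $k$ as well.
Integrating it against $2k(\kappa-k)^{-1/2}$ over $(-m,\kappa)$, we conclude that
\[
\alpha_2-\tfrac\pi2=I(8)-I(0)>\lambda\big(I(q_1)-I(0)\big)\ge0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

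\bibitem{Alex} A.~D. Alexandrov, A characteristic property of spheres, \emph{Ann. Mat. Pura Appl.} 58 (1962), 303--315.

\bibitem{ACCG} G.~Arreaga, R.~Capovilla, C.~Chryssomalakos and J.~Guven, Area-constrained planar elastica, \emph{Phys. Rev. E} 65 (2002), 031801.

\bibitem{BHT} C.~Bianchini, A.~Henrot and T.~Takahashi, Elastic energy of a convex body, \emph{Math. Nachr.} 289 (2016), 546--574.

\bibitem{BH} D.~Bucur and A.~Henrot, A new isoperimetric inequality for elasticae, \emph{J. Eur. Math. Soc.} 19 (2017), 3355--3376.

\bibitem{DVM} P.~A. Djondjorov, V.~M. Vassilev and I.~M. Mladenov, Analytic description and explicit parametrisation of the equilibrium shapes of elastic rings and tubes under uniform hydrostatic pressure, \emph{Int. J. Mech. Sci.} 53 (2011), 355--364.

\bibitem{FKN} V.~Ferone, B.~Kawohl and C.~Nitsch, The elastica problem under area constraint, \emph{Math. Ann.} 365 (2016), 987--1015.

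\bibitem{FKR} J.~E. Flaherty, J.~B. Keller and S.~I. Rubinow, Post buckling behavior of elastic tubes and rings with opposite sides in contact, \emph{SIAM J. Appl. Math.} 23 (1972), 446--455.

\bibitem{Levy} M.~L\'evy, M\'emoire sur un nouveau cas int\'egrable du probl\`eme de l'\'elastique et l'une de ses applications, \emph{J. Math. Pures Appl.} 10 (1884), 5--42.

\bibitem{MMY1} W.~Matsumoto, M.~Murai and S.~Yotsutani, One can hear the shapes of some non-convex drums, in \emph{More Progresses in Analysis}, World Scientific, 2009.

\bibitem{MiY} T.~Miura and K.~Yoshizawa, General rigidity principles for stable and minimal elastic curves, \emph{J. Reine Angew. Math.} 810 (2024), 253--281.

\bibitem{MY} M.~M\"uller and K.~Yoshizawa, Classification and stability of penalized pinned elasticae, arXiv:2409.17877.

\bibitem{MMY2} M.~Murai, W.~Matsumoto and S.~Yotsutani, Representation formula for the plane closed elastic curves, \emph{Discrete Contin. Dyn. Syst.} Suppl. (2013), 565--585.

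\bibitem{TO} I.~Tadjbakhsh and F.~Odeh, Equilibrium states of elastic rings, \emph{J. Math. Anal. Appl.} 18 (1967), 59--74.

\bibitem{Wat} K.~Watanabe, Plane domains which are spectrally determined, \emph{Ann. Global Anal. Geom.} 18 (2000), 447--475.

\bibitem{WT} K.~Watanabe and I.~Takagi, Representation formula for the critical points of the Tadjbakhsh--Odeh functional and its application, \emph{Japan J. Indust. Appl. Math.} 25 (2008), 331--372.

\end{thebibliography}

\end{document}
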